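\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\DD{\mathbb{D}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Ss{\mathbb{S}^1}
\def\cc{\mathcal{C}}
\def\dd{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\oo{\mathcal{O}}
\def\BV{\mathrm{BV}}
\def\Ga{\boldsymbol{\Gamma}}
\def\Un{\mathbf{1}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Eigenfunctions of the Laplacian and Jordan blocks\\ of the associated Ruelle operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a Bowen--Series transformation of a co-compact Fuchsian group, and let $\LL_s$ be its Ruelle operator with weight $|T'|^{-s}$. For the left Bowen--Series map and $\re s=\frac12$, Lopes and Thieullen attached to each automorphic eigenfunction $f$ of the Laplacian a fixed vector $\psi_{f,s}$ of $\LL_s$, and work of Pit shows that this correspondence is bijective. We extend the integral formula for $\psi_{f,s}$ and the bijection to all $\re s>0$ and to arbitrary cut points, so that $T$ need not be Markov. We then settle when the functions $\psi_{f,s}$ fill the whole \emph{generalized} eigenspace. The eigenvalue $1$ of $\LL_s$ is semisimple whenever $s\notin(0,1)$, while for every $s\in(0,1)$ it has a Jordan block on some surface of genus two. Both facts come from an exact formula for the pairing of $\psi_{f,s}$ with Helgason distributions, in terms of Cauchy data on finitely many closed geodesics.
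\end{abstract}

\section{Introduction}

Let $\Delta=\frac14(1-|z|^2)^2(\partial_x^2+\partial_y^2)$ be the Laplace operator of the Poincar\'e disk $\DD$, let $\Gamma$ be a co-compact Fuchsian group, possibly with torsion, and put
\[
E_s=\{f\in C^\infty(\DD);\ \Delta f=-s(1-s)f,\ \ f\circ\gamma=f\text{ for all }\gamma\in\Gamma\}.
\]
We work in the half-plane $\re s>0$, which accounts for every eigenvalue of the Laplacian. There $E_s=0$ unless $\re s=\frac12$ or $s\in(0,1]$. Each $f\in E_s$ is the Poisson transform of its \emph{Helgason distribution} $\dd_{f,s}$ on $\Ss=\partial\DD$:
\[
f(z)=\langle\dd_{f,s},P(z,\cdot)^s\rangle,\qquad P(z,\xi)=\frac{1-|z|^2}{|z-\xi|^2}.
\]

The construction of Bowen and Series \cite{BS} starts from a fundamental polygon with even corners. Its extended sides cut off overlapping arcs $H_k$ of $\Ss$. One chooses a partition of $\Ss$ into sets $A_k\subset\overline{H_k}$, and lets $T$ act on $A_k$ by the $k$-th side pairing. The two extreme choices are the Markov maps $T_L$ and $T_R$. We allow every choice (Definition \ref{def:T}). The Ruelle operator
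\[
(\LL_s\psi)(\xi')=\sum_{T(\xi)=\xi'}\frac{\psi(\xi)}{|T'(\xi)|^s}
\]
acts on the space $\BV$ of functions of bounded variation on $\Ss$.

For $T=T_L$, Pollicott \cite{Po} proved that $\LL_s^*\dd_{f,s}=\dd_{f,s}$. The main theorem of Lopes and Thieullen \cite{LT} produces, for $\re s=\frac12$ and $f\ne0$, a nonzero piecewise analytic solution of $\LL_s\psi=\psi$, by integrating the kernel $|\xi-\eta|^{-2s}$ against $\dd_{f,s}$ along the fibres of a baker transformation. Pit then showed that the eigendistributions for the eigenvalue $1$ correspond bijectively to Laplace eigenfunctions \cite{Pi1}, and that for coupled Markov maps such a kernel carries eigendistributions isomorphically onto eigenfunctions \cite{Pi2}.

These results determine the geometric multiplicity of the eigenvalue $1$ for $T_L$. They leave open its algebraic multiplicity, and they rely on the Markov structure. We settle the first point and remove the second restriction. The proof has three ingredients:
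\begin{itemize}
\item a tree-like system of edges of the tiling, dual to the orbits of $T$, which replaces the baker transformation;
\item the closed Green form of $f$ and $P(\cdot,\xi)^s$, used by Lewis and Zagier \cite{LZ} and by Bruggeman, Lewis and Zagier \cite{BLZ} to construct period functions;
\item a Fourier expansion along the closed geodesics determined by the extended sides of the polygon.
\end{itemize}

Write $\Ga$ for Euler's function, and set
\[
\kappa_s=2^{2s+1}\sqrt\pi\,\frac{\Ga(s+\frac12)}{\Ga(s)},\qquad
\Lambda_s(\nu)=2\,\frac{\Ga(\frac{s+1+i\nu}2)\,\Ga(\frac{s+1-i\nu}2)}{\Ga(\frac{s+i\nu}2)\,\Ga(\frac{s-i\nu}2)}\quad(\nu\in\RR).
\]
On a closed geodesic $c$ with arc length $\tau$ and unit normal $n$, let $\Lambda_s$ also denote the operator that multiplies $e^{i\nu\tau}$ by $\Lambda_s(\nu)$. Define
\begin{equation}\label{eq:B}
b_c(f,g)=\int_c\big(f\,\Lambda_sg-\partial_nf\,\Lambda_s^{-1}\partial_ng\big)\,d\tau,
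\qquad B_s(f,g)=\frac12\sum_{c\in\cc}b_c(f,g).
\end{equation}
Here $\cc$ is the finite family of oriented closed geodesics determined by the extended sides, as described in Section 2.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a co-compact Fuchsian group and $T$ a Bowen--Series transformation of $\Gamma$ with arbitrary cut points. There are oriented arcs $Q(\xi)\subset\Ss\setminus\{\xi\}$, defined for all but countably many $\xi$, such that the following holds whenever $\re s>0$.
\begin{enumerate}
\item The formula
\[
\psi_{f,s}(\xi)=\int_{Q(\xi)}\frac{\dd_{f,s}(d\eta)}{|\xi-\eta|^{2s}}
\]
defines an isomorphism $f\mapsto\psi_{f,s}$ from $E_s$ onto $\ker(1-\LL_s)\subset\BV$.
\item For all $f,g\in E_s$,
\begin{align}
\kappa_s\,\langle\dd_{g,s},\psi_{f,s}\rangle&=B_s(f,g),\label{eq:pair}\\
\kappa_s\,\langle\dd_{g,s},\psi_{f,s}\ln|T'|\rangle&=(2s-1)\int_{\DD/\Gamma}fg\,dv.\label{eq:log}
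\end{align}
\item The function $\psi_{f,s}$ lies in $(1-\LL_s)\BV$ if and only if $B_s(f,g)=0$ for all $g\in E_s$.
\item If $s\notin(0,1)$, then $\ker(1-\LL_s)^j=\{\psi_{f,s};\ f\in E_s\}$ for every $j\ge1$. In particular, the algebraic multiplicity of the eigenvalue $1$ is $\dim E_s$.
\item If $T$ is Markov, all elements of $\ker(1-\LL_s)^j$, $j\geq1$, are piecewise real analytic.
\end{enumerate}
\end{theorem}

In the setting of \cite{LT}, our $\psi_{f,s}$ is the function constructed there (Remark \ref{rem:LT}). For $s\ne\frac12$, formula \eqref{eq:log} inverts $f\mapsto\psi_{f,s}$ explicitly. No point can be removed from the exceptional interval in part 4.

\begin{theorem}\label{thm:jordan}
For every $s\in(0,1)$ there are a surface group $\Gamma$ of genus two and a left Bowen--Series transformation $T_L$ of $\Gamma$ with the following properties: $E_s$ is spanned by one function $f\neq0$, and
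\[
\LL_s\phi=\phi+\psi_{f,s}
\]
has a piecewise real analytic solution $\phi$.
\end{theorem}

For $T_L$, the bijection in part 1 should be credited to Pit. Maps with movable cut points were studied by Katok and Ugarcovici \cite{KU} for the $(8g-4)$-gon; we impose no cycle condition on the cut points. Formula \eqref{eq:log} corresponds to the computation of the total mass of a Patterson--Sullivan distribution by Anantharaman and Zelditch \cite{AZ}. For $s=1$ and $f=g=1$, the quotient of \eqref{eq:log} by \eqref{eq:pair} gives the entropy formula $\pi\cdot\text{area}/\text{perimeter}$ of Abrams, Katok and Ugarcovici \cite{AKU}. To our knowledge, \eqref{eq:pair} for $s\neq1$, its consequences for Jordan blocks, and the treatment of arbitrary cut points are new.

The relation with Selberg's zeta function \cite{Po,Mo} controls the order of vanishing of $\det(1-z\LL_s)$ in the variable $s$, whereas the algebraic multiplicity is its order of vanishing in $z$. Likewise, the Jordan blocks of the generator of the geodesic flow, described in \cite{GHW}, are different from those considered here.

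\section{Preliminary results}

We fix $s$ with $\sigma=\re s>0$ and usually drop it from $\dd_{f,s}$ and $\psi_{f,s}$. The origin of $\DD$ is $\oo$. Intervals in partitions of $\Ss$ are closed on the left and open on the right. Functions in $\BV$ are right-continuous, so they are determined by their values off any countable set. With the norm $\|\phi\|=\sup|\phi|+\operatorname{Var}\phi$, the space $\BV$ is a Banach algebra.

M\"obius transformations of $\DD$ act on $\BV$ by
\[
\pi_s(\gamma)\phi=|(\gamma^{-1})'|^s\,\phi\circ\gamma^{-1}.
\]
From $P(\gamma z,\gamma\xi)|\gamma'(\xi)|=P(z,\xi)$ we get $\pi_s(\gamma)P(z,\cdot)^s=P(\gamma z,\cdot)^s$ and $|(\gamma^{-1})'|=P(\gamma\oo,\cdot)$. The last function has at most two intervals of monotonicity on the circle, and $|d(x^s)|=\frac{|s|}\sigma|d(x^\sigma)|$ for $x>0$. Hence, for every interval $J$,
\begin{equation}\label{eq:BV}
\|\Un_J\,\pi_s(\gamma)\phi\|\le C\,\sup_J|(\gamma^{-1})'|^\sigma\,\|\phi\|,
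\end{equation}
with $C$ depending only on $s$.

We use Helgason's theorem in the following form \cite[Introduction, \S4]{He}: for $\re s>0$, the map $\dd\mapsto\langle\dd,P(z,\cdot)^s\rangle$ is a bijection from the distributions on $\Ss$ onto the solutions of $\Delta f=-s(1-s)f$ that grow at most exponentially in the distance to $\oo$. By uniqueness, if $f\in E_s$, then $\dd_f$ is $\pi_s(\Gamma)$-invariant on smooth functions.

Call $\mu\in\BV^*$ \emph{regular} if $\mu(\phi_j)\to0$ whenever $\phi_j$ is bounded in $\BV$ and tends to $0$ in $L^1$. The Fej\'er means of $\phi\in\BV$ are bounded in $\BV$ and tend to $\phi$ in $L^1$. So a regular functional is determined by its values on trigonometric polynomials.

The Green form of two functions is $\{F,G\}=F\,{*dG}-G\,{*dF}$, where ${*dG}=G_x\,dy-G_y\,dx$. It satisfies $d\{F,G\}=(F\Delta G-G\Delta F)\,dv$. Along an oriented curve it equals $(F\partial_nG-G\partial_nF)\,d\tau$, with $n$ pointing to the right. The next proposition is a variant of Otal's construction of boundary values \cite{Ot}.

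\begin{proposition}\label{prop:bdry}
Let $f\in E_s$. Then $\dd_f$ has a unique regular extension to $\BV$, and this extension is $\pi_s(\Gamma)$-invariant. For $\xi\in\Ss$, a primitive $U_\xi$ of the closed form $\{f,P(\cdot,\xi)^s\}$ extends continuously to $\overline\DD\setminus\{\xi\}$, and
\begin{equation}\label{eq:U}
U_\xi(\eta_1)-U_\xi(\eta_2)=\kappa_s\int_{\eta_1}^{\eta_2}\frac{\dd_f(d\eta)}{|\xi-\eta|^{2s}}.
\end{equation}
The integral is over the arc from $\eta_1$ to $\eta_2$ that avoids $\xi$, with a minus sign if that arc runs clockwise.
\end{proposition}

\begin{proof}
Use the upper half-plane, with $\oo=i$ and $\xi=\infty$. If $\eta$ has coordinate $x'\in\RR$, then
\[
P(z,\xi)=y,\qquad P(z,\eta)=\frac{(1+x'^2)\,y}{|z-x'|^2},\qquad|\xi-\eta|^2=\frac4{1+x'^2}.
\]
Since $f$ and its hyperbolic gradient are bounded, the Euclidean gradient of $U_\xi$ is $O(y^{\sigma-1})$. So $U_\xi(x+iy)$ converges uniformly as $y\to0$. Moreover,
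\[
\partial_xU_\xi=y^{2s}\partial_y(y^{-s}f)
=-\Big\langle\dd_f,\ (1+x'^2)^s\,\frac{2s\,y^{2s+1}}{((x-x')^2+y^2)^{s+1}}\Big\rangle .
\]
The fraction is an approximate identity of mass $2s\int_\RR(1+x^2)^{-s-1}dx=4^{-s}\kappa_s$. Integrate against $\chi(x)\in C_c^\infty(\RR)$. The resulting function of $\eta$ tends to $\kappa_s|\xi-\eta|^{-2s}\chi$ in $C^\infty(\Ss)$; near $\xi$ it is $y^{2s+1}$ times a uniformly smooth function of $1/x'$. Thus the derivative of the boundary function of $U_\xi$ is $-\kappa_s|\xi-\cdot|^{-2s}\dd_f$.

It follows that $\dd_f$ has a continuous primitive away from $\xi$. As $\xi$ is arbitrary, $\dd_f$ is a multiple of Lebesgue measure plus the derivative of a continuous function $F$ on $\Ss$. The functional $\phi\mapsto-\int F\,d\phi$ has norm at most $\sup|F|$ and is regular for smooth $F$, so it is regular for continuous $F$. This gives the extension. It is invariant, because $\dd_f\circ\pi_s(\gamma)$ is regular and agrees with $\dd_f$ on smooth functions. Formula \eqref{eq:U} follows by mollifying the indicator of the arc.
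\end{proof}

We turn to the boundary maps. A co-compact group $\Gamma_0$ has \emph{even corners} if it preserves a locally finite family of complete geodesics that cuts $\DD$ into compact polygons, and permutes these polygons simply transitively. Every co-compact $\Gamma$ equals $h\Gamma_0h^{-1}$ for such a $\Gamma_0$ and an orientation-preserving homeomorphism $h$ of $\overline\DD$; see \cite{BS} and \cite[\S2]{LT}. We fix these data. Only the boundary values of $h$ enter the definition of $T$, so we may assume that $h$ is a diffeomorphism of $\DD$, by taking the extension of Douady and Earle \cite{DE}.

The images under $h$ of the geodesics and polygons are called \emph{walls} and \emph{chambers}. Walls cross at \emph{vertices}, which divide them into \emph{edges}. An oriented edge $e$ runs from $e^-$ to $e^+$, and $\bar e$ is its reverse.

Fix a chamber $D$ with sides $S_1,\dots,S_m$, oriented with $D$ on their left. Every oriented edge is $\gamma S_k$ for exactly one pair $(\gamma,k)$. Let $a_k\in\Gamma$ map the chamber across $S_k$ onto $D$. There is an involution $k\mapsto k'$ with $a_kS_k=\bar S_{k'}$ and $a_{k'}=a_k^{-1}$. Let $H_k\subset\Ss$ be the open arc that the wall through $S_k$ separates from $D$.

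\begin{definition}\label{def:T}
Let $\Ss=A_1\sqcup\dots\sqcup A_m$, where each $A_k\subset\overline{H_k}$ is a finite union of intervals. Their endpoints are the \emph{cut points}. The associated \emph{Bowen--Series transformation} is the map $T$ equal to $a_k$ on $A_k$. It is \emph{Markov} if this partition has a finite refinement into intervals $I_l$ such that every $T(I_l)$ is a union of intervals of the refinement.
\end{definition}

The map $T_L$ is obtained by cutting at the left endpoints of the arcs $H_k$. In all cases
\[
\LL_s\psi=\sum_k\pi_s(a_k)(\Un_{A_k}\psi).
\]

The stabilizer $\Gamma_w$ of an oriented wall $w$ has finitely many orbits on the edges of $w$. It is therefore generated by a hyperbolic element, whose axis has the same ends as $w$. The quotient of this axis by $\Gamma_w$ is an oriented closed geodesic. The family $\cc$ in \eqref{eq:B} consists of one such geodesic for each $\Gamma$-orbit of oriented walls.

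Call $\xi\in\Ss$ \emph{generic} if it is neither an end of a wall nor in the $\Gamma$-orbit of a cut point. Given a generic $\xi$, we use the following terms.
\begin{itemize}
\item A side of a chamber is \emph{visible} if its wall separates the chamber from $\xi$. Each edge is visible for exactly one of its two chambers.
\item The \emph{exit} of the chamber $\gamma D$ is the side $\gamma S_k$ for which $\gamma^{-1}\xi\in A_k$. It is visible.
\item An edge is \emph{free} if it is not the exit of any chamber.
\item A sequence of chambers is \emph{ascending} if each is reached from the previous one by crossing a visible side of that previous chamber.
\end{itemize}
Below, $C>0$ and $\rho\in(0,1)$ denote constants independent of $\xi$ and $n$, which may be increased from one statement to the next.

\begin{lemma}\label{lem:asc}
If $\gamma_0D,\dots,\gamma_nD$ is ascending, then $P(\gamma_0\oo,\xi)\le C\rho^nP(\gamma_n\oo,\xi)$. In particular, $|(T^n)'|\ge C^{-1}\rho^{-n}$.
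\end{lemma}

\begin{proof}
Prolong the sequence indefinitely through exits. It crosses no wall twice, so it is a geodesic ray in the adjacency graph of the chambers. This graph is quasi-isometric to $\DD$. By the Morse lemma, the points $\gamma_j\oo$ stay uniformly close to a hyperbolic ray from $\gamma_0\oo$ to some $\xi'\in\Ss$, and their distance from $\gamma_0\oo$ grows at a uniform linear rate. This proves the inequality with $\xi'$ in place of $\xi$.

In the picture of $\Gamma_0$, the walls that are crossed are distinct members of a locally finite family of geodesics, so their Euclidean diameters tend to zero. The half-planes beyond them therefore shrink to $h^{-1}\xi'$. All of them have $h^{-1}\xi$ in their closure, so $\xi'=\xi$.

Finally, if $\gamma$ is the branch of $T^n$ at $\xi$, then $n$ exits lead from $D$ to $\gamma^{-1}D$, and $|\gamma'(\xi)|=P(\gamma^{-1}\oo,\xi)$.
\end{proof}

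The first assertion of the next lemma is standard; compare \cite{BK}.

\begin{lemma}\label{lem:qc}
The essential spectral radius of $\LL_s$ on $\BV$ is less than $1$. If $\mu\in\BV^*$ satisfies $(1-(\LL_s^*)^N)^j\mu=0$ for some $N,j\ge1$, then $\mu$ is regular.
\end{lemma}

\begin{proof}
Partition $\Ss$ into finitely many intervals $J$ on which the first $n$ symbols of the itinerary are constant. Let $\Pi_n\phi$ be equal on each $J$ to the mean of $\phi$ over $J$. Then $\sum_J\|\Un_J(\phi-\Pi_n\phi)\|\le4\operatorname{Var}\phi$. By \eqref{eq:BV} and Lemma \ref{lem:asc},
\[
\|\LL_s^n(1-\Pi_n)\|\le C\rho^{n\sigma}.
\]
Since $\Pi_n$ has finite rank, the first assertion follows.

The iterates of $\mu$ span a finite-dimensional space on which all eigenvalues of $\LL_s^*$ have modulus one. Hence $\mu=\mu_n\circ\LL_s^n$ with $\|\mu_n\|=O(n^j)$, and
\[
|\mu(\phi)|\le Cn^j\rho^{n\sigma}\|\phi\|+C_n\|\phi\|_{L^1}
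\]
for every $n\geq1$. This implies regularity.
\end{proof}

The following construction replaces the baker transformation. It matches vertices with edges, as in Forman's discrete Morse theory \cite{Fo}.

\begin{lemma}\label{lem:dual}
For generic $\xi$ there is a map $R_\xi$, sending each vertex to an adjacent vertex and satisfying $R_{\gamma\xi}(\gamma p)=\gamma R_\xi p$, with the following properties.
\begin{enumerate}
\item The map $p\mapsto[p,R_\xi p]$ is a bijection from the vertices onto the free edges.
\item $P(R_\xi^np,\xi)\le C\rho^nP(p,\xi)$.
\item The sequence $R^n_\xi p$ converges to a point $\eta(p,\xi)\in\Ss\setminus\{\xi\}$. For fixed $\xi$, these points are dense in $\Ss$.
\item For fixed $p$ and $n\geq1$, the map $\xi\mapsto(R_\xi^jp)_{j\le n}$ is a step function with at most $Cn$ discontinuities.
\end{enumerate}
\end{lemma}

\begin{proof}
1. In the Klein model for $\Gamma_0$, a chamber is a convex Euclidean polygon seen from an exterior point. Its visible sides thus form one chain, which is not the whole boundary and which contains the exit.

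The walls through a vertex $p$ divide the disk into sectors. Let $K(p)$ be the chamber at $p$ in the sector opposite to the one containing $\xi$. Every wall through $p$ separates $K(p)$ from $\xi$, and $K(p)$ is the only chamber whose two sides at $p$ are both visible. So the vertices with $K(p)=K$ are the interior vertices of the visible chain of $K$.

Let $R_\xi p$ be the next vertex along this chain, in the direction away from the exit. This matches the interior vertices of the chain with its sides other than the exit. Each edge is visible for exactly one chamber, which proves 1.

2. Let $q=R_\xi p$. Both $K(q)$ and $K(p)$ have $q$ as a vertex. Turning about $q$ from $K(q)$ to $K(p)$ by a shortest route crosses distinct walls through $q$, so it gives an ascending sequence. This sequence has positive length unless $K(q)=K(p)$. Equality cannot occur $m$ times in a row, since $R_\xi$ then keeps moving in one direction along a chain. Concatenating, we obtain an ascending sequence of length at least $n/m-1$ from $K(R_\xi^np)$ to $K(p)$. Now apply Lemma \ref{lem:asc}, using that $\ln P(\cdot,\xi)$ is $1$-Lipschitz for the hyperbolic metric.

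3. Take half-plane coordinates with $\xi=\infty$ and $P(z,\xi)=\im z$. Edges have bounded hyperbolic length, so 2 gives $|R_\xi^{n+1}p-R_\xi^np|\le C\rho^n\im p$. Hence the sequence converges to a real point, and
\begin{equation}\label{eq:cone}
|R^n_\xi p-p|\le C\im p\qquad(n\ge0).
\end{equation}
Every point $x+iy$ is within bounded hyperbolic distance of a vertex $p$, and then $|\eta(p,\xi)-x|\le Cy$. This proves density.

4. For each vertex $q$, the map $\xi\mapsto R_\xi q$ is a step function. Its finite set $Z(q)$ of discontinuities satisfies $Z(\gamma q)=\gamma Z(q)$. So the pairs $(q,\zeta)$ with $\zeta\in Z(q)$ form finitely many $\Gamma$-orbits, with representatives $(q_i,\zeta_i)$.

Let $\zeta$ be a discontinuity of the map in 4, and let $j+1$ be the first index that is discontinuous at $\zeta$. Then $q=R_\xi^jp$ is constant for generic $\xi$ near $\zeta$, and $\zeta\in Z(q)$. The distance from $p$ to $q$ is at most $Cn$. By \eqref{eq:cone}, $p$ is within bounded distance of the ray from $q$ to $\xi$, and hence, letting $\xi\to\zeta$, of the ray from $q$ to $\zeta$. Write $(q,\zeta)=\gamma(q_i,\zeta_i)$. Then $\gamma^{-1}p$ lies in a bounded neighbourhood of an initial segment of length $Cn$ of the ray from $q_i$ to $\zeta_i$. This leaves $O(n)$ possibilities for $(\gamma,i)$, and so for $\zeta$.
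\end{proof}

A \emph{$0$-cochain} assigns to each vertex $p$ a function $u(p)\in\BV$, with $u(\gamma p)=\pi_s(\gamma)u(p)$. A \emph{$1$-cochain} assigns to each oriented edge $e$ a function $\theta(e)\in\BV$, with $\theta(\gamma e)=\pi_s(\gamma)\theta(e)$ and $\theta(\bar e)=-\theta(e)$. Put
\[
du(e)=u(e^+)-u(e^-),\qquad d\theta=\sum_k\theta(S_k)\in\BV,
\]
so that $ddu=0$. Any $\phi_1,\dots,\phi_m\in\BV$ define a $1$-cochain by
\begin{equation}\label{eq:cochain}
\theta(S_k)=\phi_k-\pi_s(a_{k'})\phi_{k'},\qquad\text{and then}\qquad d\theta=\sum_k\big(\phi_k-\pi_s(a_k)\phi_k\big).
\end{equation}
Let $\iota\psi$ be the cochain obtained from $\phi_k=\Un_{A_k}\psi$. At each generic $\xi$, it vanishes on the free edges and takes the value $\psi(\xi)$ on the exit of $D$. By equivariance, these two properties characterize it. Also
\begin{equation}\label{eq:diota}
d\,\iota\psi=(1-\LL_s)\psi .
\end{equation}

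\begin{proposition}\label{prop:dec}
Every $1$-cochain $\theta$ can be written $\theta=du+\iota\psi$, where $\psi\in\BV$ and $u$ is the $0$-cochain given at generic $\xi$ by
\[
u(p)(\xi)=-\sum_{n\ge0}\theta\big([R_\xi^np,R_\xi^{n+1}p]\big)(\xi).
\]
\end{proposition}

\begin{proof}
Fix $p$. By Lemma \ref{lem:dual}, the circle splits into $O(n+1)$ intervals $J$ on which the $n$-th edge is a fixed $\gamma S_k$, and on such an interval
\[
|(\gamma^{-1})'|=P(\gamma\oo,\cdot)\le C_p\,\rho^n.
\]
The $n$-th term equals $\pi_s(\gamma)\theta(S_k)$ on $J$. By \eqref{eq:BV}, its norm on the whole circle is $O((n+1)\rho^{n\sigma})$. So the series converges in $\BV$. The equivariance of $u$ follows from that of $R$ and $\theta$.

By telescoping, $\theta-du$ vanishes at $\xi$ on every edge $[p,R_\xi p]$, that is, on every free edge. It therefore equals $\iota\psi$ for $\psi=\sum_k\Un_{A_k}(\theta-du)(S_k)$.
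\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first determine the kernel of $1-\LL_s^*$, then construct $\psi_f$, and finally compute the pairing between the two kernels.

\begin{lemma}\label{lem:coker}
$\ker(1-\LL_s^*)=\{\dd_g;\ g\in E_s\}$.
\end{lemma}

\begin{proof}
Each $\dd_g$ is $\pi_s(\Gamma)$-invariant on $\BV$, so $\langle\dd_g,\LL_s\psi\rangle=\sum_k\langle\dd_g,\Un_{A_k}\psi\rangle=\langle\dd_g,\psi\rangle$.

Conversely, let $\LL_s^*\mu=\mu$. By Proposition \ref{prop:dec} and \eqref{eq:diota}, $\mu(d\theta)=0$ for every $1$-cochain $\theta$. By \eqref{eq:cochain}, $\mu$ is invariant under the $\pi_s(a_k)$, and the $a_k$ generate $\Gamma$. Hence $g(z)=\mu(P(z,\cdot)^s)$ belongs to $E_s$, and $\mu=\dd_g$ on smooth functions by Helgason's theorem. Both functionals are regular, so they are equal.
\end{proof}

For $f\in E_s$ we define a $1$-cochain by
\[
\theta_f(e)(\xi)=\frac1{\kappa_s}\int_e\{f,P(\cdot,\xi)^s\}=\frac{U_\xi(e^+)-U_\xi(e^-)}{\kappa_s}.
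\]
Write $\theta_f=du+\iota\psi_f$ as in Proposition \ref{prop:dec}. Since $d\theta_f=0$, formula \eqref{eq:diota} gives $\LL_s\psi_f=\psi_f$. The series for $u$ telescopes to $\kappa_su(p)(\xi)=U_\xi(p)-U_\xi(\eta(p,\xi))$. Therefore
\begin{equation}\label{eq:iota}
\kappa_s\,(\iota\psi_f)(e)(\xi)=U_\xi(\eta(e^+,\xi))-U_\xi(\eta(e^-,\xi)).
\end{equation}
For generic $\xi\in A_k$, let $Q(\xi)$ be the oriented arc of $\Ss\setminus\{\xi\}$ from $\eta(S_k^+,\xi)$ to $\eta(S_k^-,\xi)$, possibly reduced to a point. It depends on neither $f$ nor $s$. By \eqref{eq:U} and \eqref{eq:iota}, $\psi_f$ is given by the integral in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:pair}
Suppose that functions $\varepsilon_e\in\BV$, indexed by the oriented edges, satisfy
\[
\varepsilon_{\bar e}=-\varepsilon_e,\qquad\varepsilon_{\gamma e}=\varepsilon_e\circ\gamma^{-1},\qquad\sum_{e^-=p}\varepsilon_e=0\quad\text{for every vertex }p.
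\]
Let $f,g\in E_s$, and put $g_e(z)=\langle\dd_g,\varepsilon_eP(z,\cdot)^s\rangle$. Then
\[
\kappa_s\sum_k\langle\dd_g,\Un_{A_k}\varepsilon_{S_k}\psi_f\rangle=\frac12\sum_k\int_{S_k}\{f,g_{S_k}\}.
\]
\end{lemma}

\begin{proof}
For a $1$-cochain $\theta$, the number $\langle\dd_g,\varepsilon_e\theta(e)\rangle$ depends only on the $\Gamma$-orbit of $e$. Let $I(\theta)$ be half the sum of these numbers over the orbits, which are represented by the $S_k$. The right-hand side of the lemma is $\kappa_sI(\theta_f)$.

Reversal permutes the orbits of oriented edges, and the finite stabilizer $\Gamma_p$ of a vertex acts freely on the edges leaving $p$. So, for every $0$-cochain $u$,
\[
I(du)=-\sum_{e\bmod\Gamma}\langle\dd_g,\varepsilon_eu(e^-)\rangle
=-\sum_{p\bmod\Gamma}\frac1{|\Gamma_p|}\Big\langle\dd_g,\ u(p)\sum_{e^-=p}\varepsilon_e\Big\rangle=0 .
\]
Hence $I(\theta_f)=I(\iota\psi_f)$. Finally, $\varepsilon_{S_k}\circ a_{k'}=-\varepsilon_{S_{k'}}$, so the invariance of $\dd_g$ gives $I(\theta)=\sum_k\langle\dd_g,\varepsilon_{S_k}\phi_k\rangle$ for the cochain \eqref{eq:cochain}. Take $\phi_k=\Un_{A_k}\psi_f$.
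\end{proof}

The next lemma is the source of the multiplier $\Lambda_s$.

\begin{lemma}\label{lem:DN}
Let $c$ be the quotient of the oriented axis of a hyperbolic element $\gamma\in\Gamma$ by $\langle\gamma\rangle$. Let $J^+$ and $J^-$ be the arcs of $\Ss$ to the right and to the left of the axis. For $g\in E_s$, the functions $g^\pm(z)=\langle\dd_g,\Un_{J^\pm}P(z,\cdot)^s\rangle$ are $\gamma$-invariant, and
\[
\partial_ng^\pm=\pm\Lambda_sg^\pm\quad\text{on }c.
\]
\end{lemma}

\begin{proof}
After conjugating, we may work in the half-plane with $\gamma z=e^Lz$, $L>0$, and with the imaginary axis oriented upwards. Then $J^+$ is the positive half-line. Put $g_0(z)=\langle\dd_g,\Un_{[1,e^L)}P(z,\cdot)^s\rangle$. By invariance and regularity of $\dd_g$,
\[
g^+=\sum_{j\in\ZZ}g_0\circ\gamma^j.
\]
The series converges locally uniformly, since $g_0(e^\tau z)=O(e^{-\sigma|\tau|})$. For $\nu\in\frac{2\pi}L\ZZ$, unfolding and the substitution $e^\tau=rx'$ give
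\[
\int_0^Lg^+(e^\tau z)e^{-i\nu\tau}d\tau=\int_\RR g_0(e^\tau z)e^{-i\nu\tau}d\tau=M_\nu\,F_\nu(z),
\]
where
\[
M_\nu=\big\langle\dd_g,\Un_{[1,e^L)}(1+x'^2)^s(x')^{-s-i\nu}\big\rangle,\qquad
F_\nu(z)=\int_0^\infty\Big(\frac{ry}{|rz-1|^2}\Big)^sr^{-i\nu}\,\frac{dr}r .
\]
Thus the Fourier coefficients of $g^+$ and $\partial_ng^+$ on $c$ are $M_\nu F_\nu(i)/L$ and $M_\nu\,\partial_xF_\nu(i)/L$. Euler's beta integral gives
\begin{align*}
F_\nu(i)&=\int_0^\infty\frac{r^{s-i\nu}}{(1+r^2)^s}\frac{dr}r=\frac{\Ga(\frac{s+i\nu}2)\Ga(\frac{s-i\nu}2)}{2\Ga(s)},\\
\partial_xF_\nu(i)&=2s\int_0^\infty\frac{r^{s+1-i\nu}}{(1+r^2)^{s+1}}\frac{dr}r=\frac{\Ga(\frac{s+1+i\nu}2)\Ga(\frac{s+1-i\nu}2)}{\Ga(s)}.
\end{align*}
Hence $\partial_xF_\nu(i)=\Lambda_s(\nu)F_\nu(i)$. For $g^-$ the computation is the same with $|rz+1|$ in place of $|rz-1|$, which changes the sign of the derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
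\emph{Part 1.} Suppose that $\psi_f=0$, and fix a generic $\xi$. The graph of edges is connected, so by \eqref{eq:iota} the value $U_\xi(\eta(p,\xi))$ does not depend on $p$. The points $\eta(p,\xi)$ are dense, so $U_\xi$ is constant on $\Ss\setminus\{\xi\}$, and $\dd_f$ vanishes there by \eqref{eq:U}. Using two values of $\xi$, we get $\dd_f=0$ and $f=0$. Thus $f\mapsto\psi_f$ is injective.

By Lemma \ref{lem:qc}, $1-\LL_s$ is Fredholm of index zero. By Lemma \ref{lem:coker}, its kernel has dimension $\dim E_s$. So the map is onto.

\smallskip
\emph{Part 2.} Let $w$ be the oriented wall that extends $e$. Let $\varepsilon_e$ be $1$ on the arc to the right of $w$, and $-1$ on the arc to its left. The edges leaving a vertex come in opposite pairs along the walls, so Lemma \ref{lem:pair} applies. Since $\varepsilon_{S_k}=1$ on $A_k$, its left-hand side is $\kappa_s\langle\dd_g,\psi_f\rangle$.

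The function $g_e=g^+-g^-$ depends only on $w$, and the form $\{f,g_e\}$ is closed and $\Gamma_w$-invariant. Group the orbits of oriented edges according to the orbit of their wall. The edges in one group make up one period of $w$, and by Stokes' theorem we may replace this period by a period of the axis. Hence
\[
\kappa_s\langle\dd_g,\psi_f\rangle=\frac12\sum_{c\in\cc}\int_c\{f,g^+-g^-\}.
\]
Since $g=g^++g^-$, Lemma \ref{lem:DN} gives
\[
\partial_n(g^+-g^-)=\Lambda_sg,\qquad g^+-g^-=\Lambda_s^{-1}\partial_ng\qquad\text{on }c.
\]
So the integral over $c$ is $b_c(f,g)$, which proves \eqref{eq:pair}.

Next take $\varepsilon_e=\ln P(\gamma_1\oo,\cdot)-\ln P(\gamma_2\oo,\cdot)$, where $\gamma_1D$ and $\gamma_2D$ are the chambers to the right and to the left of $e$. The sum around a vertex telescopes, so Lemma \ref{lem:pair} applies again, now with $\varepsilon_{S_k}=\ln|a_k'|$. Put
\[
G(z)=\langle\dd_g,P(z,\cdot)^s\ln P(z,\cdot)\rangle .
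\]
Invariance of $\dd_g$ gives $g_{S_k}=G-G\circ a_k$. Differentiating $\Delta P^s=s(s-1)P^s$ with respect to $s$ gives $(\Delta+s(1-s))G=(2s-1)g$. As $a_kS_k=\bar S_{k'}$,
\[
\frac12\sum_k\int_{S_k}\{f,G-G\circ a_k\}=\int_{\partial D}\{f,G\}=(2s-1)\int_Dfg\,dv .
\]
This proves \eqref{eq:log}.

\smallskip
\emph{Part 3.} The range of $1-\LL_s$ is closed, so it is the annihilator of $\ker(1-\LL_s^*)$. Apply Lemma \ref{lem:coker} and \eqref{eq:pair}.

\smallskip
\emph{Part 4.} It suffices to show that the kernel and the range of $1-\LL_s$ meet only in $0$. Let $0\neq f\in E_s$. Then $s(1-s)$ is real and $\bar f\in E_s$, so by part 3 it is enough to prove $B_s(f,\bar f)\ne0$.

If $s=1$, then $f$ is constant and $B_1(f,\bar f)>0$. Otherwise $s=\frac12+it$ with $t$ real and nonzero. For real $x$, the reflection formula gives
\[
\frac{\Ga(\frac34+ix)}{\Ga(\frac14+ix)}=\frac{\sqrt2\,\pi}{|\Ga(\frac14+ix)|^2\,(\cosh\pi x-i\sinh\pi x)},
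\]
which is a positive multiple of $\cosh\pi x+i\sinh\pi x$. Multiplying the values at $x=\frac{t+\nu}2$ and $x=\frac{t-\nu}2$, we find that
\[
\Lambda_s(\nu)\ \text{ is a positive multiple of }\ \cosh\pi\nu+i\sinh\pi t .
\]
So $\im\Lambda_s(\nu)$ has the sign of $t$ for every $\nu$. If $c$ has length $L$, Parseval's formula gives
\[
\im b_c(f,\bar f)=L\sum_{\nu\in\frac{2\pi}L\ZZ}\im\Lambda_s(\nu)\left(|\widehat f(\nu)|^2+\frac{|\widehat{\partial_nf}(\nu)|^2}{|\Lambda_s(\nu)|^2}\right).
\]
The functions $f$ and $\partial_nf$ cannot both vanish identically on $c$, by uniqueness in the Cauchy problem for real analytic solutions. Hence $t\,\im b_c(f,\bar f)>0$ for every $c\in\cc$, and $B_s(f,\bar f)\neq0$.

\smallskip
\emph{Part 5.} Choose $N$ with $|(T^N)'|\ge2$. Let $\Omega_l$ be the complex $\delta$-neighbourhood of $\overline{I_l}$. For small $\delta$, each inverse branch $I_l\to I_{l'}$ of $T^N$ maps $\Omega_l$ into the $\frac34\delta$-neighbourhood of $\overline{I_{l'}}$, and its weight extends to a bounded holomorphic function on $\Omega_l$. By Montel's theorem, $\LL_s^N$ is compact on $\mathcal H=\bigoplus_lH^\infty(\Omega_l)$.

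This space embeds continuously in $\BV$ and contains the trigonometric polynomials. By Lemma \ref{lem:qc}, the generalized eigenfunctionals of $\LL_s^N$ on $\BV$ for the eigenvalue $1$ restrict injectively to $\mathcal H$. So the algebraic multiplicity of $1$ on $\mathcal H$ is at least that on $\BV$, and the two generalized eigenspaces coincide. They contain $\ker(1-\LL_s)^j$.
\end{proof}

\begin{remark}\label{rem:LT}
In \cite{LT} the integration is over the fibres $Q^R(\xi)$ of a baker transformation. These are nondegenerate arcs, piecewise constant in $\xi$ and uniformly away from $\xi$, such that
\[
Q^R(\xi')=\bigsqcup_{T^n\xi=\xi'}\gamma_{n,\xi}\,Q^R(\xi),
\]
where $\gamma_{n,\xi}$ is the branch of $T^n$ at $\xi$. We check that they agree with the arcs $Q(\xi)$ up to endpoints.

Let $\chi_\xi$ be the signed indicator of $Q(\xi)$. The signed indicators of the arcs from $\eta(S_k^+,\xi')$ to $\eta(S_k^-,\xi')$ sum to zero almost everywhere, and free sides contribute nothing. By iteration, $\chi_{\xi'}=\sum_{T^n\xi=\xi'}\chi_\xi\circ\gamma_{n,\xi}^{-1}$. By \eqref{eq:cone}, $Q(\xi)$ also stays uniformly away from $\xi$. The identity $|\gamma\xi-\gamma\eta|^2=|\gamma'(\xi)||\gamma'(\eta)||\xi-\eta|^2$ then shows that $\gamma_{n,\xi}(Q(\xi)\cup Q^R(\xi))$ has diameter $O(\rho^n)$. Hence $\chi_{\xi'}$ vanishes almost everywhere off $Q^R(\xi')$, and consequently $\chi_{\xi'}\circ\gamma_{n,\xi}=\chi_\xi$ almost everywhere on $Q^R(\xi)$.

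The function $\int_{Q^R(\xi)}|\xi-\eta|^{-2}|d\eta|$ is fixed by $\LL_1$. By parts 1 and 2 of Theorem \ref{thm:main} at $s=1$, the signed integral over $Q(\xi)$ is a positive constant times this function. Choosing a piece $\gamma_{n,\xi}Q^R(\xi)$ inside $Q(\xi')$ shows that the constant is $1$, which proves the claim.
\end{remark}

\section{Proof of Theorem \ref{thm:jordan}}

Fix $s\in(0,1)$. Now $\Lambda_s(\nu)>0$, so for real $f$ the two terms of $b_c(f,f)$ have opposite signs. We shall make each of them dominate in turn, by applying Dehn twists to $\cc$. The tool is the familiar convergence of twisted curves as geodesic currents, which we prove in the form needed. We identify a closed curve with its geodesic representative, and write $i(\cdot,\cdot)$ for the geometric intersection number. Note that $b_c$ does not depend on the orientation of $c$.

\begin{lemma}\label{lem:twist}
Let $F$ be a smooth real function on a closed hyperbolic surface $X$, and let $c$ be a closed geodesic. Then $b_c(F,F)$ depends continuously on the metric and on $F$, in the $C^\infty$ topology. Let $\delta_1,\dots,\delta_r$ be disjoint simple closed geodesics, and let $\mathsf t$ be the product of one left or right Dehn twist about each of them. Then
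\[
\lim_{N\to\infty}\frac1N\,b_{\mathsf t^Nc}(F,F)=\sum_ji(c,\delta_j)\,b_{\delta_j}(F,F),
\]
uniformly on compact families of metrics and functions.
\end{lemma}

\begin{proof}
We have $\Lambda_s(\nu)=(s^2+\nu^2)/\Lambda_{s+1}(\nu)$. By the beta integral,
\[
\frac1{\Lambda_s(\nu)}=\frac2\pi\prod_\pm\int_0^\infty\frac{e^{-(s\pm i\nu)x}}{\sqrt{1-e^{-2x}}}\,dx .
\]
So $1/\Lambda_s$ is the Fourier transform of a function $k_s\in L^1(\RR)$, and likewise for $s+1$. Given a unit tangent vector, let $F_0$ and $F_1$ be the restrictions of $F$ and $\partial_nF$ to the geodesic that it generates, viewed as functions on $\RR$. Set
\[
\Phi=F_0(0)\,\big(k_{s+1}*(s^2F_0-F_0'')\big)(0)-F_1(0)\,(k_s*F_1)(0).
\]
By dominated convergence, $\Phi$ is jointly continuous in the vector, the metric and $F$. Moreover $b_c(F,F)=\int_c\Phi\,d\tau$ for every closed geodesic. This proves the first assertion.

The limit is trivial if $c$ crosses no $\delta_j$. Otherwise a lift of $c$ crosses a periodic sequence of lifts of the $\delta_j$. So $c$ is homotopic to a closed broken geodesic, made alternately of common perpendiculars between consecutive lifts and of segments of these lifts, with one segment for each crossing. Applying $\mathsf t^N$ keeps the perpendiculars and changes the signed length of a segment on $\delta_j$ by $\pm N|\delta_j|$. Therefore
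\[
|\mathsf t^Nc|\le N\sum_ji(c,\delta_j)|\delta_j|+O(1).
\]

Lift the new broken geodesic, and let $\ell_q$, $q\in\ZZ$, be the lines carrying its long segments. Each $\ell_q$ separates $\ell_{q-1}$ from $\ell_{q+1}$, so the axis of $\mathsf t^Nc$ crosses all of them. Suppose that $\ell_q$ covers $\delta_j$. The orthogonal projections of $\ell_{q-1}$ and $\ell_{q+1}$ to $\ell_q$ have bounded length and are $N|\delta_j|+O(1)$ apart. The projection of the axis covers the gap between them. Hence, for each $\epsilon>0$, the axis is $\epsilon$-close to $\ell_q$ in the unit tangent bundle along a segment of length $N|\delta_j|-O_\epsilon(1)$.

For small $\epsilon$ these segments are disjoint, since distinct lifts of the $\delta_j$ are uniformly separated. By the length bound, they fill a period of the axis up to $O_\epsilon(1)$. The limit follows from the uniform continuity of $\Phi$. All constants are uniform on compact families.
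\end{proof}

We now construct a two-parameter family of surfaces. Let $l_*$ be the side length of the regular right-angled pentagon, so that $\sinh^2l_*=\cosh l_*=\frac{1+\sqrt5}2$. Take the pair of pants with boundary lengths $l$, $2l_*$, $2l_*$, and glue the last two boundary curves by the reflection that exchanges them. This gives a one-holed torus $Y(l,0)$, with boundary $\alpha$ of length $l$ and an interior geodesic $\beta$. It has a reflection that fixes $\beta$ pointwise.

Let $Y(l,\omega)$ be obtained by twisting along $\beta$ through $\omega\in\RR$ full turns. Let $X(l,\omega)$ be its double along $\alpha$, a closed surface of genus two, and let $\beta'$ be the mirror image of $\beta$. We regard the $X(l,\omega)$ as a smooth family of metrics on one surface.

Let $\lambda(l,\omega)$ be the lowest Dirichlet eigenvalue of $-\Delta$ on $Y(l,\omega)$. Its positive normalized eigenfunction extends, as an odd function, to an eigenfunction $f_{l,\omega}$ on $X(l,\omega)$. The lowest Dirichlet eigenvalue is simple, so $\lambda(l,\omega)$ and $f_{l,\omega}\in C^\infty$ depend continuously on $(l,\omega)$.

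\begin{lemma}\label{lem:lambda}
As $l\to0$, $\lambda(l,\omega)\to0$ uniformly in $\omega$. For every $\omega$, $\lambda(4l_*,\omega)>\frac14$.
\end{lemma}

\begin{proof}
Let $r$ be the distance to $\alpha$ in $Y(l,\omega)$. Outside the cut locus, which has measure zero, we have Fermi coordinates $x\in\alpha$, $0\le r<r(x)$, with area element $\cosh r\,dx\,dr$. The total area is $2\pi$. For small $l$, the test function $\min(r,1)$ gives
\[
\lambda(l,\omega)\le\frac{l\sinh1}{2\pi-l\sinh1}.
\]

For $l=4l_*$, the pair of pants consists of four regular right-angled pentagons, each with a side on $\alpha$. By convexity, the point of a pentagon farthest from this side is a vertex. It is the opposite vertex, whose distance $r_*$ satisfies
\[
\sinh r_*=\sinh l_*\cosh l_*=\Big(\frac{1+\sqrt5}2\Big)^{3/2}<2.06<\sinh\tfrac32 .
\]
So $r(x)\le\frac32$ for every $\omega$. If $F$ vanishes on $\alpha$, then $F(x,r)^2\le r\int_0^{r(x)}(\partial_rF)^2\,dr$. Integrating,
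\[
\int F^2\,dv\le\tfrac98\cosh\tfrac32\int|\nabla F|^2\,dv\le3\int|\nabla F|^2\,dv .
\]
Hence $\lambda(4l_*,\omega)\ge\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Since $0<s(1-s)\le\frac14$, Lemma \ref{lem:lambda} gives $l_0<l_1=4l_*$ such that
\begin{equation}\label{eq:sides}
\lambda(l_0,\omega)<s(1-s)<\lambda(l_1,\omega)\qquad\text{for all }\omega .
\end{equation}

Consider $f=f_{l,0}$. It vanishes on $\alpha$, and its normal derivative there is not identically zero. On $\beta$ and $\beta'$ it does not vanish, and its normal derivative is zero by the reflection symmetry. As $\Lambda_s(\nu)>0$,
\begin{equation}\label{eq:signs}
b_\alpha(f,f)<0,\qquad b_\beta(f,f)=b_{\beta'}(f,f)>0.
\end{equation}
By continuity, these quantities stay away from $0$ for $l\in[l_0,l_1]$.

Let $\Gamma_0$ be the genus two group of the regular right-angled $12$-gon. It has even corners, and its map $T_L$ is Markov \cite{BS,AF}. An orientation-preserving diffeomorphism from $\DD/\Gamma_0$ onto our surface lifts, for every $(l,\omega)$, to a conjugacy $h$ as in Section 2. It thus determines a map $T_L$ for each $X(l,\omega)$, and one family $\cc$ of free homotopy classes. Chambers are bounded, so every closed geodesic has positive intersection number with some member of $\cc$. Put
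\[
W(l,\omega)=\frac12\sum_{c\in\cc}b_c(f_{l,\omega},f_{l,\omega}),
\]
computed on $X(l,\omega)$ with our fixed $s$. This is a continuous real function.

Compose the diffeomorphism with a high power of the Dehn twist about $\alpha$. By Lemma \ref{lem:twist} and \eqref{eq:signs}, we then have
\[
W(l,0)<0\qquad\text{for all }l\in[l_0,l_1].
\]
Keep this choice of $\cc$. For an integer $N$, there is an isometry from $X(l,N)$ to $X(l,0)$ that takes $f_{l,N}$ to $f_{l,0}$ and $\cc$ to $\mathsf t^N\cc$, where $\mathsf t$ is a product of twists about $\beta$ and $\beta'$. By Lemma \ref{lem:twist} and \eqref{eq:signs} again, for large $N$,
\[
W(l,N)>0\qquad\text{for all }l\in[l_0,l_1].
\]

Together with \eqref{eq:sides}, these are the hypotheses of the Poincar\'e--Miranda theorem on the rectangle $[l_0,l_1]\times[0,N]$. So there is a point at which $\lambda(l,\omega)=s(1-s)$ and $W(l,\omega)=0$. Let $\Gamma$ uniformize this surface, and let $f=f_{l,\omega}\in E_s$.

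Otal and Rosas \cite{OR} proved that the eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of a closed hyperbolic surface of genus $g$ satisfy $\lambda_{2g-2}>\frac14$. In genus two, an eigenvalue in $(0,\frac14]$ is therefore simple. So $f$ spans $E_s$, and $B_s(f,f)=W(l,\omega)=0$. By part 3 of Theorem \ref{thm:main}, there is $\phi\in\BV$ with $\LL_s\phi=\phi+\psi_{f,s}$. It lies in $\ker(1-\LL_s)^2$, so it is piecewise real analytic by part 5.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKU} A. Abrams, S. Katok and I. Ugarcovici, Flexibility of measure-theoretic entropy of boundary maps associated to Fuchsian groups, {\it Ergodic Theory Dynam. Systems}, vol. 42 (2022); arXiv:1909.07032.

\bibitem{AF} R. Adler and L. Flatto, Geodesic flows, interval maps, and symbolic dynamics, {\it Bull. Amer. Math. Soc.}, vol. 25 (1991), pp. 229--334.

\bibitem{AZ} N. Anantharaman and S. Zelditch, Patterson--Sullivan distributions and quantum ergodicity, {\it Ann. Henri Poincar\'e}, vol. 8 (2007), pp. 361--426.

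\bibitem{BK} V. Baladi and G. Keller, Zeta functions and transfer operators for piecewise monotone transformations, {\it Comm. Math. Phys.}, vol. 127 (1990), pp. 459--477.

\bibitem{BS} R. Bowen and C. Series, Markov maps associated with Fuchsian groups, {\it Publ. Math. IH\'ES}, vol. 50 (1979), pp. 153--170.

\bibitem{BLZ} R. Bruggeman, J. Lewis and D. Zagier, Period functions for Maass wave forms and cohomology, {\it Mem. Amer. Math. Soc.}, vol. 237 (2015), no. 1118.

\bibitem{DE} A. Douady and C. Earle, Conformally natural extension of homeomorphisms of the circle, {\it Acta Math.}, vol. 157 (1986), pp. 23--48.

\bibitem{Fo} R. Forman, Morse theory for cell complexes, {\it Adv. Math.}, vol. 134 (1998), pp. 90--145.

\bibitem{GHW} C. Guillarmou, J. Hilgert and T. Weich, Classical and quantum resonances for hyperbolic surfaces, {\it Math. Ann.}, vol. 370 (2018), pp. 1231--1275.

\bibitem{He} S. Helgason, {\it Groups and Geometric Analysis}, Academic Press, 1984.

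\bibitem{KU} S. Katok and I. Ugarcovici, Structure of attractors for boundary maps associated to Fuchsian groups, {\it Geom. Dedicata}, vol. 191 (2017), pp. 171--198.

\bibitem{LZ} J. Lewis and D. Zagier, Period functions for Maass wave forms. I, {\it Ann. of Math.}, vol. 153 (2001), pp. 191--258.

\bibitem{LT} A. O. Lopes and Ph. Thieullen, Eigenfunctions of the Laplacian and associated Ruelle operator, {\it Nonlinearity}, vol. 21 (2008), pp. 2239--2253.

\bibitem{Mo} T. Morita, Markov systems and transfer operators associated with cofinite Fuchsian groups, {\it Ergodic Theory Dynam. Systems}, vol. 17 (1997), pp. 1147--1181.

\bibitem{Ot} J.-P. Otal, Sur les fonctions propres du laplacien du disque hyperbolique, {\it C. R. Acad. Sci. Paris S\'er. I Math.}, vol. 327 (1998), pp. 161--166.

\bibitem{OR} J.-P. Otal and E. Rosas, Pour toute surface hyperbolique de genre $g$, $\lambda_{2g-2}>1/4$, {\it Duke Math. J.}, vol. 150 (2009), pp. 101--115.

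\bibitem{Pi1} V. Pit, Invariant relations for the Bowen--Series transform, {\it Conform. Geom. Dyn.}, vol. 16 (2012), pp. 103--123.

\bibitem{Pi2} V. Pit, Ruelle operator duality for coupled smooth Markov maps of the circle, research report, IMECC, Universidade Estadual de Campinas, 2013.

\bibitem{Po} M. Pollicott, Some applications of thermodynamic formalism to manifolds with constant negative curvature, {\it Adv. Math.}, vol. 85 (1991), pp. 161--192.

\end{thebibliography}

\end{document}
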